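# Classifying time series over an unbounded range of time scales with a fixed multilayer spintronic network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor can deliver the same pattern at very different speeds, whereas a physical neuron has a fixed relaxation time. Simulated multilayer networks of spintronic oscillators have reached 89.83% accuracy on sequential digits, within a roughly five-fold window of input time scales and with new training at each scale. Here we prove that the same oscillator model admits an unbounded window with a single set of weights. Oscillators biased at threshold relax as $1/t$, and their power ratios evolve in logarithmic time. We use this to transfer any trained softplus network with $M$ inputs, $H$ hidden units and $C$ outputs onto $1+M+2H+C$ oscillators that receive the inputs sequentially. The transfer holds to any prescribed precision at all time scales above an arbitrary minimum. Applied to a published classifier, it gives 96.9% on sequential digits throughout this range. We also bound the effects of noise and mismatch. All results are analytical, and the tolerances that we can certify are far tighter than present devices allow.

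## I. Introduction

Speech, gestures and machine vibrations keep their meaning when they are sped up or slowed down. Hardware that classifies such signals through its own dynamics should therefore work at many speeds, preferably without being told the speed.

Spintronic oscillators provide memory and non-linearity in one nanodevice. They have been used as reservoirs [1] and in feedforward networks [2]. Plouet et al. have trained a simulated recurrent network of 96 oscillators by backpropagation through time (BPTT), reaching $89.83\pm2.91\%$ on sequential digits [3]. With retraining at each scale, the accuracy is maintained for intervals $\Delta t$ between input points from 0.4 to 2.5 ns. They recommend that $\Delta t$ be shorter than the relaxation time $\tau$, and that the drive accumulated per point be close to one.

Existing approximation theorems do not remove this window. Terasaki et al. have proved universality of a spintronic reservoir for functions of the current input [4]. Lanthaler et al. have treated oscillator networks on a fixed time interval [5]. Álvarez-López et al. have treated continuous-time recurrent neural networks (CTRNNs) and filters with fading memory [6]. Such a filter loses the beginning of a sufficiently slow series.

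Robustness to time rescaling has been studied outside spintronics. Gütig and Sompolinsky have obtained it from shunting conductances in spiking neurons [7]. Jacques et al. [8] and Sarkar and Howard [9] have used banks of geometrically spaced time constants, tested in Ref. [9] up to a factor $3^6$. The size of such a bank grows with the logarithm of the range. Wu and Sepulchre have studied the approximation of scale-indexed families of memory operators [10]. Closest to our work is the HiPPO-LegS memory of Gu et al. [11], on which we build. It commutes exactly with rescaling, but it is linear and its coefficients must be varied as $1/t$.

Here we show that spintronic oscillators with constant linear synapses supply both the factor $1/t$ and the non-linear processing, with a number of devices independent of the range. First, we describe the network. Second, we show that it reproduces software classifiers at all time scales above any chosen minimum. Third, we show that invariance for slow inputs also holds for freely trained weights. Finally, we give tolerances. The longer proofs are in the Appendix.

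## II. Multilayer network of spintronic neurons at threshold

We use the auto-oscillator model [12], normalized as in Ref. [3]. The power $x_i\in(0,1)$ of oscillator $i=0,\dots,N$ obeys

$$\dot x_i=-\gamma(1+Qx_i)x_i+I_i\,x_i(1-x_i),\tag{1}$$

where $\gamma=1/\tau$ and the drive $I_i$ can have either sign. Reference [3] takes $Q=0$. We allow any $Q>-1$ and write $\kappa=\gamma(1+Q)$.

The input is a measurable signal with $|u(t)|\le1$. It passes through a first-order high-pass filter with output $u-v$, where

$$\dot v=\omega(u-v),\qquad v(0)=0 .$$

In particular $|v|\le1$. The drives are

$$I_i=\gamma-(\Gamma-\kappa)x_0+\sum_{j=1}^N W_{ij}(x_j-x_0)+B_i\,\omega(u-v).\tag{2}$$

The weights $W$, $B$ and the gain $\Gamma>0$ are constant. Oscillator 0 is a reference, with $W_{0j}=B_0=0$. As in Ref. [3], the network is reset at the start of a series and read at its end. We reset all powers to a common value $x_*$.

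The design differs from Ref. [3] in three ways:

- The fixed bias is the threshold value $\gamma$ instead of $2\gamma$.
- The only filter is at the input.
- The reference oscillator centers the drives and normalizes the outputs.

We now rewrite the dynamics without approximation. Let $G_{ij}=(W_{ij}-\kappa\delta_{ij})/\Gamma$ for $j\geq1$, and let $z_i=\ln[x_i/(1-x_i)]$. Equation (1) reads $\dot z_i=I_i-\gamma-\kappa x_i/(1-x_i)$, so

$$\dot z_i=-\Gamma x_0+\Gamma\sum_{j=1}^N G_{ij}(x_j-x_0)+B_i\dot v-\frac{\kappa x_i^2}{1-x_i}.\tag{3}$$

Define the ratios $\xi_i=x_i/x_0=e^{h_i}$, the internal time $s=\Gamma\int_0^t x_0\,dt'$, and the remainders

$$\nu_i=\ln\frac{1-x_i}{1-x_*}-\kappa\int_0^t\frac{x_i^2}{1-x_i}\,dt',\qquad \chi_i=\nu_i-\nu_0 .\tag{4}$$

Integrating Eq. (3) gives $x_0=x_*e^{-s+\nu_0}$ and

$$h=\int_0^s G(\xi-1)\,ds'+Bv+\chi .\tag{5}$$

With $t_0=1/(\Gamma x_*)$ and $S=t_0e^s$, we have $\dot S=e^{\nu_0}$, hence

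$$S(t)=t_0+\int_0^te^{\nu_0}dt',\qquad x_0=\frac{e^{\nu_0}}{\Gamma S}.\tag{6}$$

These identities contain the mechanism. When the remainders are small, $x_0\simeq1/[\Gamma(t+t_0)]$ and $s\simeq\ln(1+t/t_0)$. Slowing the input then amounts to a shift of $s$, under which the Lotka–Volterra system (5) keeps its form. The remainders can stay small forever because $1/t^2$ is integrable at infinity.

Passing to ratios with a change of time is classical in population dynamics [13]. Embeddings of neural networks in Lotka–Volterra systems, at a fixed time scale, go back to Moreau et al. [14].

## III. Processing of time series with one set of weights

Let $p_k$ be the orthonormal Legendre polynomials on $[0,1]$, with $p_k(1)=\sqrt{2k+1}$. We describe the signal received up to time $t$ by

$$c_k(t)=\int_0^1u(\theta t)\,p_k(\theta)\,d\theta,\qquad 0\le k<n .$$

These coefficients depend on the shape of the signal and not on its duration. They satisfy $\|c\|\le1$ in the Euclidean norm.

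Consider a software network with $L\ge0$ hidden layers and softplus activation $\varphi(g)=\ln(1+e^g)$:

$$a^0=c,\qquad g^l=V^la^{l-1}+b^l,\qquad a^l=\varphi(g^l),\qquad F(c)=V^{L+1}a^L+b^{L+1}.$$

It has $H$ hidden units in total and $C$ outputs. We write $g^l(c)$ and $a^l(c)$ for its internal values at input $c$.

**Theorem 1.** *Fix $F$, the device parameters $\gamma$ and $Q$, a duration $T_{\min}>0$ and a precision $0<\varepsilon\le1$. There is a layered network (1)–(2) of $1+n+2H+C$ oscillators whose output powers satisfy*

$$\left|\ln\frac{x^{\rm out}_k(t)}{x_0(t)}+F_k(0)-F_k(c(t))\right|\le\varepsilon\tag{7}$$

*for every output $k$, every input $|u|\le1$ and every $t\ge T_{\min}$.*

The weights are explicit. Besides the reference, there are $n$ memory oscillators, a pair $(-,+)$ for each hidden unit, and $C$ output oscillators. Let $A$ be the lower triangular HiPPO-LegS matrix [11]:

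$$A_{kk}=k+1,\qquad A_{kj}=\sqrt{(2k+1)(2j+1)}\quad(j<k).$$

Define the following linear forms in $\xi-1$, the second one unit by unit:

$$q^0=\frac{A(\xi^{\rm mem}-1)}{\beta},\qquad q^l=K\left[\pi^l_-(\xi^l_--1)+\pi^l_+(\xi^l_+-1)\right],\qquad \pi^l_\pm=\frac1{1+e^{\mp g^l(0)}} .$$

The table defines $G$, and hence $W=\kappa\,\mathrm{Id}+\Gamma G$.

| Oscillators | Rows of $G(\xi-1)$ | Input weights $B$ |
|---|---|---|
| Memory | $-\beta q^0$ | $\beta\mathbf e$, with $\mathbf e=(1,0,\dots,0)^{\mathsf T}$ |
| Layer $l$, type $-$ | $-q^l$ | 0 |
| Layer $l$, type $+$ | $V^lq^{l-1}-q^l$ | 0 |
| Output | $V^{L+1}q^L$ | 0 |

The idea is that layers exchange the derivatives of the software activations with respect to $s$. Each pair integrates the derivative it receives into its log power ratio, as in replicator dynamics [15]. Fast shared inhibition keeps $\pi_-\xi_-+\pi_+\xi_+$ near one. The inhibition $q^l$ needed to do so integrates to the softplus, so it can drive the next layer. Appendix A gives $\beta$, $K$, $\Gamma$, $\omega$, $x_*$ and the proof.

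Now let a series $u_1,\dots,u_M\in[-1,1]$ be presented point by point, each for a time $\Delta t$.

**Corollary 1.** *Fix $\Delta t_{\min}>0$. Any softplus network on $(u_1,\dots,u_M)$ with $H$ hidden units and $C$ outputs is reproduced within $\varepsilon$, at time $M\Delta t$, by $1+M+2H+C$ oscillators. The same weights serve for all series and all $\Delta t\ge\Delta t_{\min}$.*

*Proof.* Take $n=M$. The linear map from the series to $c(M\Delta t)$ is independent of $\Delta t$. A non-zero step function $f$ with $M$ steps changes sign at most $M-1$ times. Some polynomial $p$ of degree less than $M$ therefore has $\int fp>0$, so the map is invertible. Absorb its inverse into $V^1$ and apply Theorem 1 with $T_{\min}=M\Delta t_{\min}$. ∎

This inverse can be badly conditioned. Appendix B shows that $2M$ memory oscillators give a condition number of at most 9, for every $M$.

**Corollary 2.** *Let $\mathcal F$ be a continuous real functional on a compact set $\mathcal K\subset L^2[0,1]$ of signals bounded by one. For any $\varepsilon,T_{\min}>0$, one finite network driven by $u(t)=f(t/T)$ returns $\mathcal F(f)$ within $\varepsilon$ at time $T$, for all $f\in\mathcal K$ and all $T\ge T_{\min}$.*

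*Proof.* Extend $\mathcal F$ continuously to $L^2$ by Tietze's theorem. The projections $\Pi_n$ onto polynomials of degree less than $n$ converge uniformly on $\mathcal K$. By compactness, $\mathcal F(\Pi_nf)\to\mathcal F(f)$ uniformly as well. For fixed $n$, $\mathcal F(\sum c_kp_k)$ is continuous in $c$. Networks with one hidden layer and a continuous non-polynomial activation approximate every continuous function on the unit ball [16]. Theorem 1 completes the proof. ∎

In particular, the scores of the network of Ref. [3], or of any CTRNN run at one value of $\Delta t$, are continuous functions of the $M$ points. They can therefore be reproduced at all $\Delta t\ge\Delta t_{\min}$ simultaneously.

We now turn to sequential digits, for which $M=64$. Any linear classifier requires 75 oscillators. For a non-linear benchmark, we take the Gaussian support-vector classifier documented in Ref. [17]. Trained on 898 of the 1797 images used in Ref. [3], it labels 871 of the remaining 899 correctly, or 96.9%.

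This classifier votes on the signs of 45 scores. Each score is affine in at most 898 kernel values $\exp(-\lambda\|u-u^{(k)}\|^2)$, where the $u^{(k)}$ are training images. The identities

$$\varphi(\alpha y)-\varphi(-\alpha y)=\alpha y,\qquad \varphi(\alpha y)+\varphi(-\alpha y)=2\ln2+\frac{\alpha^2y^2}{4}+O(\alpha^4)$$

show that two hidden units per pixel approximate all the exponents uniformly as $\alpha\to0$. By Corollary 1, each ratio $x_k^{\rm out}/x_0$ then approximates a known multiple of one kernel value. Each vote becomes the sign of a fixed weighted sum of powers.

We assume that no test score of the published classifier is a numerical tie. For small enough $\alpha$ and $\varepsilon$, all votes on the test set are then preserved. **At most $1+64+256+898=1219$ oscillators with fixed weights thus reach 96.9% on sequential digits at every $\Delta t\ge\Delta t_{\min}$.** This figure is inherited from Ref. [17] through the theorem and does not come from a simulation. The network is larger than that of Ref. [3], and the two 50/50 splits need not coincide.

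## IV. Training the network once for all slow time scales

Invariance does not require the special weights of Section III. Take $\Gamma=\kappa$, so that the reference runs freely, and any reset power, for instance $x_*=1/2$. Let the series start with $u_1=0$, adding a blank point if necessary.

We define a scale-free model as follows. Start from $\bar h=0$. For $m=2,\dots,M$, apply

$$\bar h\leftarrow\bar h+B(u_m-u_{m-1}),\quad\text{then follow}\quad\frac{d\bar h}{ds}=G(e^{\bar h}-1)\quad\text{for a time }\ln\frac m{m-1}.\tag{8}$$

This recurrent model is differentiable in $G$ and $B$, so BPTT applies to it. It contains neither $\Delta t$ nor $\tau$.

**Theorem 2.** *Let $\Gamma=\kappa$ and $u_1=0$, and fix any $W$, $B$, $\omega$ and $x_*$. If the solution of Eq. (8) stays finite, then*

$$\|h(M\Delta t)-\bar h_{\rm final}\|=O(1/\Delta t)\qquad\text{as }\Delta t\to\infty .$$

*Suppose that the network is layered and that the symmetric part of each intralayer block of $W$ has no eigenvalue above $\kappa$. Then the solution is always finite, and the estimate is uniform over series. The interlayer weights are unrestricted.*

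The proof is in Appendix C. One can thus keep three layers of 32 neurons, add one reference, and train Eq. (8) once. Every decision that a continuous readout makes with a positive margin is shared by the oscillator network for all sufficiently large $\Delta t$.

A single uncoupled neuron ($W=0$, $G=-1$) shows how the memory works. With $\theta=t/\Delta t$, Eq. (8) gives $d(\theta e^{Bu-\bar h})/d\theta=e^{Bu}$, so

$$e^{\bar h_{\rm final}}=\frac{e^{Bu_M}}{M^{-1}\sum_{m=1}^Me^{Bu_m}}.$$

All points enter the average with the same weight, even when each lasts much longer than $\tau$.

This changes the status of the two guidelines of Ref. [3]. The condition $\Delta t<\tau$ is unnecessary at threshold, because the effective relaxation time grows in proportion to the elapsed time. The cumulative drive needs no retuning, because each step of the input delivers the integrated drive $B(u_m-u_{m-1})$ through the filter, whatever $\Delta t$ is.

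## V. Hardware tolerances

Imperfections make the window finite. We consider four of them in the network of Theorem 1:

- errors in the reset values $z_i(0)$;
- bias errors $\delta_i(t)$ in the drives, with $|\delta_i|\le\delta$;
- additional drives $\sum_{j=0}^N\Delta W_{ij}x_j$, with $\sum_j|\Delta W_{ij}|\le\mu\Gamma$;
- thermal noise, which adds the Itô terms $D\,dt+\sqrt{2Dx_i}\,d\mathcal W_i$ to $dx_i$.

Here the $\mathcal W_i$ are Wiener processes. The last terms are those produced by white noise on the complex oscillation amplitude [12]. The constants $\zeta$, $\Xi$ and $t_0$ below are defined in Appendix A and do not depend on $T$.

**Theorem 3.** *Let $T\ge T_{\min}$. Suppose that the reset errors, $\delta T$, $4DT$ and $\mu\,\Xi\ln(1+2T/t_0)$ are each at most $\zeta/20$ in magnitude. For each input, Eq. (7) then holds throughout $[T_{\min},T]$ with probability at least*

$$1-2(N+1)\exp\left[-\frac{\zeta^2}{6400\,D\,\Xi\,\Gamma\,(T+t_0)^2}\right].$$

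The proof is in Appendix D. The certified duration grows as $1/\delta$, as $D^{-1/2}$, and exponentially in $1/\mu$. Extending the window is therefore mainly a matter of bias stability and thermal noise.

The detector must also resolve powers that fall as $1/t$. For comparison, in a network that forgets at a fixed exponential rate, two series with the same last point give final states that differ by an amount exponentially small in $\Delta t$.

Our constants are worst-case bounds. At fixed depth, $1/\zeta$ and the entries of $G$ are bounded by polynomials in $n$, in $1/\varepsilon$ and in the size of the software weights. The gain $\Gamma$ also contains a factor exponential in the largest software activation. Already for $n=64$ and $\varepsilon=0.1$, the proof asks for $\zeta<10^{-14}$. Theorems 1 and 3 therefore establish what the model can compute and how its window scales, but they do not certify a present-day device. Theorem 2 needs neither a large gain nor a small reset power. The accuracy reached by training Eq. (8), and its sensitivity to noise, remain to be measured.

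## VI. Conclusion

We have shown that the five-fold window reported for multilayer spintronic networks is not a limit of the oscillator model. With a threshold bias, an input filter and a reference oscillator, one set of constant weights works over an unbounded range of time scales. Any trained softplus classifier can be transferred with two oscillators per hidden unit, and a published 96.9% classifier of the digits dataset carries over to the sequential task. Freely trained networks share the invariance for slow inputs. The next steps are to train the scale-free model and to measure how much of its window survives in real devices.

## Appendix

### A. Proof of Theorem 1

Let $\Lambda\ge1$ bound the absolute row sums of all the $V^l$. Let $Z$ bound all components of $|g^l(c)|$ and $|F(c)-F(0)|$ for $\|c\|\le1$. Put $Y_l=8n^2(8\Lambda)^l$ and choose

$$\eta=\frac{\varepsilon}{(L+3)\Lambda^{L+1}},\qquad \beta=\frac{\eta}{35n^2},\qquad K=\frac{Y_L}{\eta},\qquad \zeta=\min\left(\frac{\beta^2}{\sqrt n},\frac1K\right),$$

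$$\Xi=6e^Z,\qquad t_0=\zeta T_{\min},\qquad \omega=\frac1{t_0},\qquad x_*=\frac{\zeta}{32\,\Xi(1+\kappa t_0)},\qquad \Gamma=\frac1{x_*t_0}.$$

The drives are bounded, so the solution exists in $(0,1)^{N+1}$ for all times. Let $t_1\in(0,\infty]$ be the first time at which some $|\nu_i|$ reaches $\zeta/2$. Steps 1 and 2 concern times up to $t_1$, for which $|\chi_i|\le\zeta$. Define

$$\tilde a^l=a^l(0)+\int_0^sq^l\,ds',\qquad \tilde g^l=V^l\tilde a^{l-1}+b^l .$$

**Step 1: the memory layer.** We first rederive the identity of Ref. [11],

$$(\theta p_k)'=\sum_jA_{kj}p_j .$$

For $j<k$, integration by parts and orthogonality give the coefficient $p_k(1)p_j(1)$. For $j=k$, the leading term gives $k+1$.

Write $p(1)$ for the vector of the $p_k(1)$. Then $A\mathbf e=p(1)$ and $A+A^{\mathsf T}=\mathrm{Id}+p(1)p(1)^{\mathsf T}$. Hence $\|e^{-As}\|\le e^{-s/2}$. The Frobenius norm gives $\|A\|\le n^2$.

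Regard $v$ as a function of internal time and set

$$\hat c_k(s)=\int_0^se^{\sigma-s}p_k(e^{\sigma-s})\,v\,d\sigma .$$

These are Legendre coefficients of a function bounded by one, so $\|\hat c\|\le1$. The identity above gives $d\hat c/ds=A(\mathbf ev-\hat c)$.

By Eq. (5), $h^{\rm mem}=\beta(\mathbf ev-\tilde a^0)+\chi^{\rm mem}$. With $\rho=e^{h^{\rm mem}}-1-h^{\rm mem}$, it follows that

$$\frac{d\tilde a^0}{ds}=A(\mathbf ev-\tilde a^0)+\frac{A(\chi^{\rm mem}+\rho)}{\beta}.$$

Both $\tilde a^0$ and $\hat c$ start at zero. As long as $\|\tilde a^0-\hat c\|\le1$, we have $\|h^{\rm mem}\|\le3\beta+\beta^2\le4\beta$ and $\|\rho\|\le16\beta^2$. The last term then has norm at most $17n^2\beta$, and variation of constants gives

$$\|\tilde a^0-\hat c\|\le34n^2\beta<\eta<1 .$$

By continuity, this bound holds up to $t_1$. Moreover $\|q^0\|\le2n^2\|h^{\rm mem}\|/\beta\le Y_0$.

**Step 2: the hidden and output layers.** Assume $\|q^{l-1}\|_\infty\le Y_{l-1}$. Consider one unit of layer $l$ and drop its indices. Equation (5) gives

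$$\pi_-\xi_-=e^{-\tilde a+\chi_-},\qquad \pi_+\xi_+=e^{\tilde g-\tilde a+\chi_+}.$$

Let $w=\tilde a-\varphi(\tilde g)$, which starts at zero. Adding the two equations yields $q=K(e^{\hat\chi-w}-1)$ for some $\hat\chi$ between $\chi_-$ and $\chi_+$. Therefore

$$\frac{dw}{ds}=K(e^{\hat\chi-w}-1)-\varphi'(\tilde g)\frac{d\tilde g}{ds}.$$

The last term is bounded in magnitude by $Y=\Lambda Y_{l-1}$, and $\zeta\le Y/K\le\eta/8$. At $w=3Y/K$, the right-hand side is at most $K(e^{-2Y/K}-1)+Y<0$. At $w=-3Y/K$, it is at least $2Y-Y>0$. Hence

$$|w|\le 3Y/K\le\eta,\qquad |q|\le2K|\hat\chi-w|\le8Y=Y_l,$$

which completes the induction on $l$.

Let $E_l=\|\tilde a^l-a^l(\hat c)\|_\infty$. Since $\varphi$ is 1-Lipschitz, $E_l\le\Lambda E_{l-1}+\eta$, and so $E_l\le(l+1)\Lambda^l\eta$. Equation (5) for the output layer now gives

$$\|h^{\rm out}+F(0)-F(\hat c)\|_\infty\le\Lambda E_L+\zeta\le(L+2)\Lambda^{L+1}\eta .\tag{9}$$

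We also obtain

$$1/\Xi\le\xi_i\le\Xi\qquad\text{for all }i.\tag{10}$$

For the memory layer this follows from $|h_i|\le4\beta$, and for the output layer from $|h_i|\le Z+1$. For a pair, it follows from

$$\pi_\pm\xi_\pm=\frac{e^{\chi_\pm-w}}{1+e^{\mp\tilde g}},\qquad \frac{e^{-Z}}{2}\le\pi_\pm\le1,\qquad |\chi_\pm-w|\le2\eta,\qquad|\tilde g|\le Z+L\Lambda^L\eta,$$

together with $(L+2)\Lambda^L\eta\le1$ and $2e<6$.

**Step 3: the remainders stay small.** Up to $t_1$, Eqs. (6) and (10) imply

$$\frac{1}{2\,\Xi\,\Gamma(t+t_0)}\le x_i\le\frac{2\,\Xi\,x_*t_0}{t+t_0}\le\frac12 .\tag{11}$$

Substitution into Eq. (4) gives

$$|\nu_i|\le4\,\Xi x_*+8\kappa t_0\,\Xi^2x_*^2\le\frac\zeta8+\frac{\zeta^2}{128}<\frac\zeta4 .\tag{12}$$

No remainder can therefore reach $\zeta/2$, and $t_1=\infty$.

**Step 4: return to physical time.** Fix $t\ge T_{\min}$, so that $t_0/t\le\zeta$. With $\psi(\theta)=S(\theta t)/S(t)$, a change of variable gives

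$$\hat c_k=\int_0^1p_k(\psi(\theta))\,\psi'(\theta)\,v(\theta t)\,d\theta .$$

By Eq. (6), $e^{-2\zeta}\le\psi'\le e^{\zeta}$. Since $\psi(1)=1$, both $|\psi'-1|$ and $|\psi-\theta|$ are at most $2\zeta$.

The standard Legendre bounds $|p_k|\le\sqrt{2k+1}$ and $|p_k'|\le k(k+1)\sqrt{2k+1}$ are both at most $J=\sqrt2\,n^{5/2}$. Replacing $p_k(\psi)\psi'$ by $p_k(\theta)$ thus costs at most $4J\zeta$.

It remains to replace $v$ by $u$. Because $u-v=\dot v/\omega$,

$$\left|\int_0^1p_k(\theta)\,(u-v)(\theta t)\,d\theta\right|=\frac1{\omega t}\left|p_k(1)v(t)-\int_0^1p_k'(\theta)\,v(\theta t)\,d\theta\right|\le2J\zeta .$$

Thus $\|\hat c-c(t)\|_\infty\le6J\zeta\le9n^2\beta^2\le\eta$. The map $F$ is $\Lambda^{L+1}$-Lipschitz in the maximum norm. With Eq. (9), the total error is at most $(L+3)\Lambda^{L+1}\eta=\varepsilon$. ∎

### B. Conditioning of the memory

Let $f$ have $M$ equal steps on $[0,1]$, and set $y=f\,|\sin(\pi M\theta)|$. This function is continuous and piecewise smooth. In $L^2[0,1]$,

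$$\langle f,y\rangle=\frac2\pi\|f\|^2,\qquad\|y\|=\frac{\|f\|}{\sqrt2},\qquad\|y'\|=\frac{\pi M\|f\|}{\sqrt2}.$$

The Legendre equation $-[\theta(1-\theta)p_k']'=k(k+1)p_k$ and Bessel's inequality give

$$\sum_kk(k+1)\langle y,p_k\rangle^2\le\int_0^1\theta(1-\theta)\,y'^2\,d\theta\le\frac{\|y'\|^2}4 .$$

Hence $\|y-\Pi_ny\|\le\|y'\|/(2n)$. For $n=2M$, the identity $\langle\Pi_nf,y\rangle=\langle f,y\rangle-\langle f,y-\Pi_ny\rangle$ yields

$$\|f\|\ge\|\Pi_nf\|\ge\left(\frac{2\sqrt2}\pi-\frac\pi4\right)\|f\|\ge\frac{\|f\|}9 .$$

Since $\|\Pi_nf\|=\|c\|$ and $\|f\|^2=M^{-1}\sum u_m^2$, the map from the series to $c$ has condition number at most 9. ∎

### C. Proof of Theorem 2

For $\Gamma=\kappa$, the reference is exactly $x_0=1/[\kappa(t+t_0)]$. During the first point $v=0$, so all powers equal $x_0$ by uniqueness.

On $1\le\theta=t/\Delta t\le M$, put $r_i=z_i-z_0-B_iv$ and $\bar r=\bar h-Bu$. Both are continuous and vanish at $\theta=1$. Equation (8) gives $d\bar r/d\theta=G(e^{\bar h}-1)/\theta$.

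As long as $\|r-\bar r\|\le1$, the differences $z_i-z_0$ are bounded independently of $\Delta t$. Then $x_i=O(1/\Delta t)$ and $h=r+Bv+O(1/\Delta t)$. Equation (3) becomes

$$\frac{dr}{d\theta}=\frac{G(e^h-1)}{\theta+t_0/\Delta t}+O(1/\Delta t).$$

Consequently

$$\left\|\frac{d(r-\bar r)}{d\theta}\right\|\le\mathrm{const}\times\left(\|r-\bar r\|+|u-v|+\frac1{\Delta t}\right).$$

Each step of the input contributes at most $2/(\omega\Delta t)$ to $\int|u-v|\,d\theta$. Grönwall's inequality gives $\|r-\bar r\|=O(1/\Delta t)$, so the assumed bound persists on $[1,M]$ for large $\Delta t$. At the final time $|u_M-v|\le2e^{-\omega\Delta t}$, which proves the estimate. The constants depend on the series only through a bound on $\bar h$.

For a layered network, we obtain this bound by induction on the layers. Let $U=\sum_i(e^{\bar h_i}-1-\bar h_i)$, summed over one layer. Between steps,

$$\frac{dU}{ds}=\sum_i(e^{\bar h_i}-1)\,[G(e^{\bar h}-1)]_i .$$

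The intralayer contribution is non-positive by hypothesis. The drives from earlier layers are bounded, and $|e^{\bar h_i}-1|\le1+2U$. Hence $dU/ds\le\mathrm{const}\times(1+U)$. The sublevel sets of $U$ are bounded, the total internal time is $\ln M$, and there are $M-1$ bounded steps. Thus $\bar h$ is bounded uniformly over series. ∎

### D. Proof of Theorem 3

By Itô's formula, Eqs. (5) and (6) remain exact if we add to $\nu_i$ the reset error and the four terms

$$\int_0^t\delta_i\,dt',\qquad\int_0^t\sum_j\Delta W_{ij}x_j\,dt',\qquad\int_0^t\frac{D\,dt'}{(1-x_i)^2},\qquad\int_0^t\frac{\sqrt{2D/x_i}}{1-x_i}\,d\mathcal W_i .$$

Stop the process at $T$, or earlier if a modified remainder reaches $\zeta/2$ in magnitude. Steps 1, 2 and 4 of Appendix A, and Eq. (11), use only Eqs. (5) and (6), continuity, and $|\nu_i|\le\zeta/2$. They therefore hold path by path up to the stopping time. In particular, the powers stay away from 0 and 1, and Eq. (12) keeps the original part of $\nu_i$ below $\zeta/4$.

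The first three integrals are bounded by $\delta T$, by $\mu\,\Xi\,s\le\mu\,\Xi\ln(1+2T/t_0)$ and by $4DT$. By Eq. (11), the fourth is a martingale with quadratic variation at most

$$\Sigma^2=8D\,\Xi\,\Gamma(T+t_0)^2 .$$

The exponential martingale inequality bounds the probability that its magnitude reaches $\zeta/20$ by $2\exp[-\zeta^2/(800\Sigma^2)]$. Outside the union of these $N+1$ events,

$$|\nu_i|<\frac\zeta4+5\cdot\frac\zeta{20}=\frac\zeta2 .$$

The process is then not stopped before $T$, and Eq. (7) follows. ∎
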